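# The density of the primes in Ono's partition congruences

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and statement of results

Write $p(n)$ for the number of ways to express $n$ as a sum of positive integers without regard to order. We set $p(0)=1$, and $p(\alpha)=0$ unless $\alpha$ is a nonnegative integer. The arithmetic of this function begins with Ramanujan's congruences
$$p(5n+4)\equiv0\pmod 5,\qquad p(7n+5)\equiv0\pmod 7,\qquad p(11n+6)\equiv0\pmod{11}.$$
Ahlgren and Boylan [A-B] showed that no other prime has a congruence of this shape. Atkin [At] found less simple ones for the primes up to 31, and Ono [O] proved that every prime $m\ge5$ has infinitely many.

THEOREM (Ono). *If $m\ge5$ is prime and $k\ge1$, then a positive proportion of the primes $\ell$ satisfy*
$$p\left(\frac{m^k\ell^3n+1}{24}\right)\equiv0\pmod m\quad\text{for all $n$ prime to $\ell$.}\tag{1}$$

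Ahlgren [A] and Ahlgren and Ono [A-O] extended this to composite moduli and to further residue classes. Yang [Y1] obtained congruences with higher powers of a prescribed $\ell$. Atkin's examples have the shorter form
$$p\left(\frac{m^k\ell^2n+1}{24}\right)\equiv0\pmod m\quad\text{for all $n$ with }\left(\frac n\ell\right)=\varepsilon,\tag{2}$$
where $k=1$ and $\varepsilon=\pm1$. Ahlgren, Allen and Tang [A-A-T] proved that these hold, for one sign, for a positive proportion of the primes $\ell\equiv1\pmod m$. Under a hypothesis on $m$ they also treated $\ell\equiv-2\pmod m$. See [Di] for other spaces of modular forms, and [A-B-R], [Rau] for necessary conditions.

These works do not say what the proportion is, and [A-A-T] expressly leaves aside the question of bounding it. Here we determine it exactly, for both (1) and (2), in every residue class of primes $\ell$.

For $m=5,7,11$ every $\ell$ works, so **throughout, $m\ge13$ is prime**. With $q=e^{2\pi iz}$, put
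$$F:=\sum_{n}p\left(\frac{mn+1}{24}\right)q^{n/24}\pmod m.$$
This series is nonzero by [A-B]. It lies in a space $\mathcal S$ of cusp forms modulo $m$ of dimension $\lfloor(m+11)/24\rfloor$, which is recalled in Section 2.

Take the $\mathbb F_m$-algebra generated by the Hecke operators $T(\ell^2)$, $\ell\nmid6m$, on $\mathcal S$, and let $\mathbb T$ be its quotient by the annihilator of $F$. Let $d=d(m)\ge1$ be the dimension of $\mathbb T$, and let $f_1,f_2,\dots$ be the degrees of its residue fields. For $x\in\mathbb F_m^\times$ define
$$\delta_m(x):=\frac1{m^{d}}\prod_i\left(1-\left(\frac xm\right)^{f_i}m^{-f_i}\right)^{-1},\tag{3}$$
and put $\delta_m(0):=\#\{(u,v,w)\in\mathbb T^3:u^2+vw=0\}/\#\mathrm{SL}_2(\mathbb T)$. All of these numbers are positive. Density always means natural density.

THEOREM 1. *Let $k\ge1$, let $N$ be a positive multiple of $m$, and let $\gcd(a,N)=1$. Among the primes $\ell\equiv a\pmod N$, those which satisfy* (1) *have relative density exactly $\delta_m(-a)$. In particular, the set of all primes satisfying* (1) *has a density $\delta(m)$ which is independent of $k$, and*
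$$m^{-d}<\delta(m)<(m-1)^{-d}.$$

Congruences like Atkin's also occur in every residue class, with either sign, and with no hypothesis on $m$.

THEOREM 2. *Let $k,N,a$ be as in Theorem* 1*, and let $\varepsilon=\pm1$. Among the primes $\ell\equiv a\pmod N$, those which satisfy* (2) *have relative density exactly $\delta_m(1-4a)$.*

The size of these densities is governed by $d(m)$. The theorem of Ahlgren and Boylan is the inequality $d(m)\ge1$. We strengthen it to a power of $m$.

THEOREM 3. *There is an absolute constant $c>0$ such that*
$$c\,m^{2/3}\le d(m)\le\left\lfloor\frac{m+11}{24}\right\rfloor.$$

Theorems 1 and 3 immediately give the following.

COROLLARY 4. *There is an absolute constant $c'>0$ such that*
$$m^{-(m+11)/24}<\delta(m)<m^{-c'm^{2/3}}.$$
*If $13\le m\le31$, then $\delta(m)=m/(m^2-1)$.*

Thus the proportion in Ono's theorem tends to zero faster than any power of $1/m$. We expect that $d(m)\sim m/24$, but we have not been able to close the gap in Theorem 3.

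The existence proofs cited above exhibit one suitable element of a Galois group. To count all the primes we need the whole group, and Theorem 8 shows that it contains $\mathrm{SL}_2(\mathbb T)$, whether or not $\mathbb T$ is reduced. Lemma 10 then shows that, for almost all $\ell$, the congruences are equivalent to a condition on Frobenius. For Theorem 3 we compare meromorphic modular forms of weights 4 and 6 with poles at CM points. Section 4 compares the results with published computations.

## 2. Preliminaries

Let $\nu$ be the multiplier of Dedekind's function $\eta$, and let $\chi=\left(\frac{12}{\cdot}\right)$. The symbols $E_4,E_6,\Delta,j$ have their usual meanings. We write $M^!_w(\nu^r)$ and $S_w(\nu^r)$ for the weakly holomorphic forms and the cusp forms of weight $w$ and multiplier $\nu^r$ on $\mathrm{SL}_2(\mathbb Z)$. A subscript $m$ denotes the reductions of the forms with $m$-integral rational coefficients.

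For $g=\sum b(n)q^{n/24}$ put $g|U(M):=\sum b(Mn)q^{n/24}$, and similarly for series in $q$. If $\gcd(r,6)=1$ and $\ell\ge5$ is prime, then the spaces of weight $\lambda+\frac12$ are preserved by
$$g|T(\ell^2)=\sum_n\left(b(\ell^2n)+\left(\frac{(-1)^\lambda12n}{\ell}\right)\ell^{\lambda-1}b(n)+\ell^{2\lambda-1}b(n/\ell^2)\right)q^{n/24}.\tag{4}$$

The series $F=\eta^{-1}|U(m)$ belongs to
$$\mathcal S:=S_{(m-2)/2}(\nu^{-m})_m=\eta^{r_0}M_{s_0}(\mathrm{SL}_2(\mathbb Z))_m,$$
where $0<r_0<24$, $r_0\equiv-m\pmod{24}$ and $s_0=(m-2-r_0)/2$ (see [A-B-R, §2]). Its dimension is $\lfloor(m+11)/24\rfloor$. By Euler's criterion and quadratic reciprocity, for $g\in\mathcal S$ and $\ell\nmid6m$ formula (4) becomes
$$g|T(\ell^2)=\sum_n\left(b(\ell^2n)+\left(\frac{-12mn}{\ell}\right)\ell^{-2}b(n)+\ell^{-3}b(n/\ell^2)\right)q^{n/24}.\tag{5}$$

THEOREM (Yang [Y2, Th. 1]). *The space $S_{(m-2)/2}(\nu^{-m})$ is isomorphic to the subspace of $S^{\rm new}_{m-3}(\Gamma_0(6))$ with Atkin–Lehner eigenvalues $-\left(\frac8m\right)$ at $2$ and $-\left(\frac{12}m\right)$ at $3$. For primes $\ell\ge5$, the operator $T(\ell^2)$ corresponds to $\chi(\ell)T_\ell$.*

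Let $\theta=q\,d/dq$. Suppose that $g\neq0$ is a holomorphic modular form in characteristic $m$, of even weight $w$, on $\mathrm{SL}_2(\mathbb Z)$ or $\Gamma_0(6)$. Its filtration $\omega(g)$ is the least weight in which its $q$-expansion occurs. We use the following standard facts (see [G, §4]).

- $0\le\omega(g)\le w$ and $\omega(g)\equiv w\pmod{m-1}$.
- $\omega(g^i)=i\,\omega(g)$.
- $\theta g$ is a form of weight $\omega(g)+m+1$, and this is its filtration if $m\nmid\omega(g)$.

The next result accounts for the independence of $k$. Choi [Ch, §3] uses theta cycles for the same purpose.

PROPOSITION 5. *The operator $U(m^2)$ is an automorphism of $\mathcal S$.*

*Proof.* On $\mathcal S$ it equals $T(m^2)$. Suppose it is not invertible. Then some newform in Yang's space has a reduction $g$, modulo a prime above $m$, with $g|U(m)=0$. Hence $\theta^{m-1}g=g$. The Atkin–Lehner eigenvalues give
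$$g|U(p)=\left(\frac pm\right)p^{(m-5)/2}g=p^{-2}g\qquad(p=2,3).$$

The form $\theta^4g$ has weight $5m+1$, so $\omega(\theta^4g)=6+i(m-1)$ with $0\le i\le5$. If $i\ge1$, then each of the next $m-5$ applications of $\theta$ raises the filtration by $m+1$, contrary to $\theta^{m-1}g=g$. So $\theta^4g$ has weight 6. Its eigenvalues under $U(2)$ and $U(3)$ are $4$ and $9$.

This pair must be the reduction of a pair of simultaneous eigenvalues on $M_6(\Gamma_0(6))$. On the Eisenstein series, $U(2)$ has eigenvalues $1$ and $32$. On the oldforms coming from $\eta(z)^6\eta(3z)^6$, its eigenvalues are the roots of $X^2+6X+32$. The remaining form is the newform $q+4q^2-9q^3+\cdots$. Therefore $m$ divides one of $3,28,72,18$, which is impossible. □

The case $G=\eta^{-1}$ of the following proposition is the main step in [A-B].

PROPOSITION 6. *If $G\in M^!_{-1/2}(\nu^{-1})_m$ and $G|U(m)=0$, then $\theta^{(m+3)/2}G\in M^!_{7/2}(\nu^{-1})_m$.*

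*Proof.* We may assume that $G\ne0$, and we lift it to characteristic zero. Choose $\mu$ with $m\mu\equiv1\pmod{24}$ so large that $H:=\eta^{m\mu}G$ is holomorphic. Its weight is $w=(m\mu-1)/2$.

The form $\eta^{-m}G$ has integral weight $-(m+1)/2$. Bol's identity therefore shows that
$$H':=\eta^{m\mu+m}\,\theta^{(m+3)/2}(\eta^{-m}G)$$
is a holomorphic form of weight $w+m+3$ on $\mathrm{SL}_2(\mathbb Z)$. Modulo $m$ we have $H'=\eta^{m\mu}\theta^{(m+3)/2}G$, and the hypothesis gives $\theta^{(m-5)/2}H'=H$.

Suppose that $\omega(H')=w+m+3$. This is congruent to $(m+5)/2$ modulo $m$, so each of these $(m-5)/2$ applications of $\theta$ raises the filtration. That contradicts $\omega(H)\le w$. Hence $H'$ is congruent to a form of weight $w+4$. Now divide by $\eta^{m\mu}$. □

Let $t\equiv23\pmod{24}$ be positive and square-free. Let $\mathcal Q_t$ be the set of $Q(z)=6az^2+bz+c$ with $a,b,c\in\mathbb Z$, $a>0$ and $b^2-24ac=-t$, and let $z_Q$ be the root of $Q$ in the upper half-plane. The group $\Gamma_0(6)$ permutes $\mathcal Q_t$ and preserves $b$ modulo 12. So for $r=2,3$ the series
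$$\phi_{r,t}(z):=\sum_{Q\in\mathcal Q_t}\chi(b)\,Q(z)^{-r}$$
is a meromorphic modular form of weight $2r$ on $\Gamma_0(6)$. It vanishes at the cusps, and its only poles are poles of order $r$ at the points $z_Q$ (see [Be]).

Write $\eta^{-1}=\sum\alpha(n)q^{n/24}$ and $E_4/\eta=\sum\beta(n)q^{n/24}$. The first formula below is due to Löbrich and Schwagenscheidt [L-S, Prop. 1.7]. We prove the two together.

PROPOSITION 7. *We have the Fourier expansions*
$$\Phi_t:=\frac{\phi_{2,t}}{4\pi^2}=\sum_{u,v\ge1}\left(\frac{-t}u\right)\chi(v)\,uv^3\alpha(tv^2)\,q^{uv},$$
$$\Psi_t:=-\frac{t^{5/2}\phi_{3,t}}{4\pi^3}=\sum_{u,v\ge1}\left(\frac{-t}u\right)\chi(v)\,u^2\beta(tv^2)\,q^{uv}.$$

*Proof.* For positive $n\equiv23\pmod{24}$ put
$$W_n(s,a):=\sum_{\substack{b\bmod12a\\ b^2\equiv-n\ (24a)}}\chi(b)\,e^{2\pi i sb/(12a)},\qquad R_r(n):=2\pi\sum_{a\ge1}\frac{W_n(1,a)}{\sqrt{12a}}\,I_{r-\frac12}\!\left(\frac{\pi\sqrt n}{6a}\right).$$
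Rademacher's series, with Selberg's formula for its Kloosterman sums (see [J, §§1–2]), states that $\alpha(n)=n^{-3/4}R_2(n)$.

Since $S_{7/2}(\nu^{-1})=0$, the form $E_4/\eta$ is the Poincaré series of weight $7/2$ with principal part $q^{-1/24}$. It has the same multiplier as $\eta^{-1}$, and the same weight modulo 4. Its classical expansion [Ra, Th. 5.3.2] therefore involves the same Kloosterman sums, and it reads $\beta(n)=n^{5/4}R_3(n)$.

We need the following variant of an identity of Kohnen [K, Prop. 5]:
$$W_t(s,a)=\sum_{uv=s,\ u\mid a}\left(\frac{-t}u\right)\chi(v)\,W_{tv^2}(1,a/u).\tag{6}$$
By the Chinese remainder theorem both sides are products of local factors. At a prime $p$, a unit factor $x$ of $s$ is absorbed by the substitution $b\mapsto xb$. So it suffices to compare the factors at $p$ when $s=p^\sigma$ with $\sigma\ge1$. Let $p^\gamma\,\|\,a$ and $\xi=\left(\frac{-t}p\right)$.

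If $p=2$ or $3$, then $\xi=1$ and only $v=1$ occurs. The two local solutions $b=\pm\sqrt{-t}$ carry opposite signs. Their terms cancel if $\gamma<\sigma$, and otherwise they give the factor of $W_t(1,a/s)$.

Now let $p\ge5$. If $p\mid v$, then the factor of $W_{tv^2}(1,a/u)$ is $1$ when $p^2\nmid a/u$. It is $0$ otherwise, because the local solutions are then stable under $b\mapsto b+a/(up)$. Hence the factor on the right of (6) is

- $1$, if $\gamma=0$;
- $\xi^{\gamma-1}+\xi^\gamma$ (with $0^0=1$), the number of square roots of $-t$ modulo $p^\gamma$, if $1\le\gamma\le\sigma$;
- $\xi^\sigma$ times the factor of $W_t(1,a/s)$, if $\gamma>\sigma$.

In each case this is the factor on the left, and (6) follows.

For $\operatorname{Im}z>y>0$, Poisson summation gives
$$\sum_{n\in\mathbb Z}\big((z+n)^2+y^2\big)^{-r}=\frac{(-1)^r2\pi^{r+1}}{(r-1)!}\sum_{s\ge1}(s/y)^{r-\frac12}I_{r-\frac12}(2\pi sy)\,q^s.$$
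Apply this to $Q(z)=6a\big((z+\frac b{12a})^2+\frac t{144a^2}\big)$ and use (6). The coefficient of $q^s$ in $\phi_{r,t}$ is
$$\frac{(-2\pi)^r}{(r-1)!}\left(\frac s{\sqrt t}\right)^{r-\frac12}\sum_{uv=s}\left(\frac{-t}u\right)\chi(v)\,u^{-1/2}R_r(tv^2).$$
Substituting the formulas for $\alpha$ and $\beta$ completes the proof. □

## 3. Proof of the results

We first determine the Galois group. The residual information comes from [A-A-T], and the group theory follows the methods of Ribet [Ri] and Boston [Bo].

THEOREM 8. *There is a continuous representation $\rho:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(\mathbb T)$, unramified at the primes $\ell\nmid6m$, with*
$$\operatorname{tr}\rho(\mathrm{Frob}_\ell)=\chi(\ell)T(\ell^2),\qquad\det\rho(\mathrm{Frob}_\ell)=\ell^{-3}.$$
*The commutator subgroup of its image is $\mathrm{SL}_2(\mathbb T)$.*

*Proof.* By Yang's theorem, $\mathbb T$ is a quotient of the algebra generated by the $T_\ell$, $\ell\nmid 6m$, on $S^{\rm new}_{m-3}(\Gamma_0(6))$. So each homomorphism $\varphi:\mathbb T\to\overline{\mathbb F}_m$ comes from a newform and has a semisimple Galois representation $\rho_\varphi$. We use two facts.

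(a) The image of $\rho_\varphi$ contains a conjugate of $\mathrm{SL}_2(\mathbb F_m)$ [A-A-T, Prop. 3.3].

(b) If $\rho_\varphi$ and $\rho_{\varphi'}$ are projectively equivalent, then $\varphi=\varphi'$. Indeed, by [A-A-T, Lemma 3.1] a nontrivial twist can occur only in weight $(m+1)/2$ or $(m+3)/2$, and $m-3$ is neither.

Write $\mathbb T=\prod A_i$, with $A_i$ local with residue field $\kappa_i$. By (a) and Carayol's theorem [Ca], the required representation exists over each $A_i$, and hence over $\mathbb T$. Let $G$ be its image and put $H=[G,G]$.

*Step 1: $H$ maps onto each $\mathrm{SL}_2(\kappa_i)$.* Let $\varphi$ be the projection onto $\kappa_i\subset\overline{\mathbb F}_m$. By (a) and Dickson's classification [D-D-T, Th. 2.47], the projective image of $\rho_\varphi$ is conjugate to $\mathrm{PSL}_2(\kappa)$ or $\mathrm{PGL}_2(\kappa)$ for a finite field $\kappa$. By (b), every automorphism of $\overline{\mathbb F}_m$ over $\kappa$ fixes $\varphi$, so $\kappa_i\subseteq\kappa$. Comparing orders gives $\kappa=\kappa_i$. The claim follows because $\mathrm{SL}_2(\kappa_i)$ is perfect.

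*Step 2: $H$ maps onto each $\mathrm{SL}_2(A_i)$.* In this step we drop the index and replace $G$ and $H$ by their images. Let $\mathfrak n$ be the maximal ideal of $A$.

Suppose first that $\mathfrak n^2=0$, so that $A=\kappa\oplus\mathfrak n$. The kernel of $\mathrm{SL}_2(A)\to\mathrm{SL}_2(\kappa)$ is $\mathfrak{sl}_2(\kappa)\otimes_\kappa\mathfrak n$. The adjoint representation of $\mathrm{SL}_2(\kappa)$ is absolutely irreducible and its traces generate $\kappa$, so its $\mathbb F_m$-span is $\mathrm{End}_\kappa(\mathfrak{sl}_2(\kappa))$. Hence $H$ meets the kernel in $\mathfrak{sl}_2(\kappa)\otimes I$ for an ideal $I\subseteq\mathfrak n$.

Work modulo $I$. An element of $G$ with trivial reduction then commutes with $H$, so it is scalar. Its determinant lies in $\mathbb F_m$, so it is trivial. Thus $G$ is the graph of a cocycle on its residual image, with values in $\mathfrak{sl}_2(\kappa)\otimes\mathfrak n/I$.

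The residual image contains $\mathrm{SL}_2(\kappa)$ with index prime to $m$, and $H^1(\mathrm{SL}_2(\kappa),\mathfrak{sl}_2(\kappa))=0$ by [D-D-T, Lemma 2.48]. So $G$ is conjugate into $\mathrm{GL}_2(\kappa)$. Since its traces generate $A/I$, we get $I=\mathfrak n$.

For general $A$, this shows that $H$ maps onto $\mathrm{SL}_2(A/\mathfrak n^2)$. If $X$ has entries in $\mathfrak n$ and $Y$ has entries in $\mathfrak n^e$, then the commutator of $1+X$ and $1+Y$ is $1+[X,Y]$ modulo $\mathfrak n^{e+2}$. As $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, induction on $e$ gives the claim.

*Step 3: the factors are independent.* Let $\pi_i:G\to\mathrm{PGL}_2(\kappa_i)$ be the natural map. Suppose that $H$ does not map onto $\mathrm{PSL}_2(\kappa_i)\times\mathrm{PSL}_2(\kappa_{i'})$ for some $i\ne i'$. By Goursat's lemma, $\pi_{i'}=\iota\circ\pi_i$ on $H$ for an isomorphism $\iota$. Such an isomorphism is a field isomorphism followed by conjugation in $\mathrm{PGL}_2$.

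Since $H$ is normal in $G$ and $\pi_{i'}(H)$ has trivial centralizer, the same identity holds on $G$. This contradicts (b). So $H$ maps onto every pair of these nonabelian simple groups, and hence onto their product.

Fix $i$. The group $H\cap\bigcap_{i'\ne i}\ker\pi_{i'}$ maps onto $\mathrm{PSL}_2(\kappa_i)$, and its images in the other factors $\mathrm{SL}_2(A_{i'})$ are solvable. Passing to a term of its derived series, we see that $N_i:=H\cap\mathrm{SL}_2(A_i)$ maps onto $\mathrm{PSL}_2(\kappa_i)$. By Step 2, $N_i$ is normal in $\mathrm{SL}_2(A_i)$. The quotient is both solvable and perfect, so it is trivial. □

COROLLARY 9. *Let $m\mid N$, $\gcd(a,N)=1$ and $\tau\in\mathbb F_m$. Among the primes $\ell\equiv a\pmod N$, those with $T(\ell^2)=\tau$ in $\mathbb T$ have relative density $\delta_m(\tau^2-4a^{-3})$.*

*Proof.* We may assume that $12\mid N$. By Theorem 8, the image under $\rho$ of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q(\zeta_N))$ is $\mathrm{SL}_2(\mathbb T)$. By Chebotarev's theorem, the density is the proportion of the matrices of determinant $a^{-3}$ which have trace $\chi(a)\tau$. With $x=\tau^2-4a^{-3}$, this proportion is
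$$\#\{(u,v,w)\in\mathbb T^3:u^2+vw=x/4\}\big/\#\mathrm{SL}_2(\mathbb T).$$
For $x=0$ this is the definition of $\delta_m(0)$.

Let $x\ne0$, and put $q_i=m^{f_i}$ and $\epsilon_i=\left(\frac xm\right)^{f_i}$. The quadric is smooth and has $q_i^2+\epsilon_iq_i$ points over $\kappa_i$. So it has $(\#A_i)^2(1+\epsilon_i/q_i)$ points over $A_i$. Dividing by $\#\mathrm{SL}_2(A_i)=(\#A_i)^3(1-q_i^{-2})$ and multiplying over $i$ gives (3). □

To pass from a congruence back to a Hecke eigenvalue we need a nonvanishing statement, in the spirit of the density arguments in [A-B-R]. Let $\mathcal M\subseteq\mathcal S$ be the subspace killed by the annihilator of $F$. It is a finite $\mathbb T$-module which contains $F$, and $U(m^2)$ is an automorphism of it by Proposition 5.

LEMMA 10. *Let $0\ne g=\sum b(n)q^{n/24}\in\mathcal M$, and let $B=\{n:b(n)\ne0\}$. For all primes $\ell$ outside a set of density zero, $B$ contains a quadratic residue modulo $\ell$, a quadratic nonresidue modulo $\ell$, and an integer exactly divisible by $\ell$.*

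*Proof.* We first show that $B$ meets infinitely many square classes. Suppose instead that every element of $B$ has the form $t_iv^2$, for finitely many $t_i$. By Corollary 9, the primes $\ell\equiv1\pmod{24m\prod t_i}$ with $T(\ell^2)=1$ in $\mathbb T$ have positive density. By (5), $b(t_iv^2)=0$ whenever such a prime exactly divides $v$. A standard upper bound sieve now gives
$$\#\{n\in B:n\le X\}\ll\sqrt X/(\log X)^{c_1}$$
for some $c_1>0$. However, Bellaïche, Green and Soundararajan [B-G-S, Th. 1] proved that a half-integral weight form which is nonzero modulo an odd prime has $\gg\sqrt X/\log\log X$ nonzero coefficients up to $X$. This is a contradiction.

Next suppose that $\ell\nmid6m$ and that no element of $B$ is exactly divisible by $\ell$. We claim that $g|U(\ell^2)\in\mathcal S$. Lift $g$ to characteristic zero. The forms $g|U(\ell)$ and $\eta(\ell z)^{r_0}$ have the same multiplier on $\Gamma_0(\ell)$ (see [A-B-R, §2]). So for large $e$,
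$$(g|U(\ell))\cdot\eta(\ell z)^{-r_0}\Delta(\ell z)^e\in M_{s_0+12e}(\Gamma_0(\ell)).$$
By our assumption, its reduction is $\psi(\ell z)$, where $\psi:=(g|U(\ell^2))\,\eta^{-r_0}\Delta^e\in q^e\mathbb F_m[[q]]$.

A form modulo $m$ on $\Gamma_0(\ell)$ whose expansion is a series in $q^\ell$ comes from a form of level one and the same weight [M, Lemma II.5.9]. Thus $\psi\in M_{s_0+12e}(\mathrm{SL}_2(\mathbb Z))_m$. Dividing by $\Delta^e$ proves the claim. It follows from (5) that a nonzero multiple of $g|T(\ell^2)-g|U(\ell^2)$ is an element of $\mathcal S$ whose $n$th coefficient is $\left(\frac n\ell\right)b(n)$ whenever $\ell\nmid n$.

Now choose $n_1,\dots,n_R\in B$ which are multiplicatively independent modulo squares. As $\ell$ varies, the vector of symbols $\left(\frac{n_i}\ell\right)$ is equidistributed in $\{\pm1\}^R$. If the conclusion of the lemma fails for a large prime $\ell$, then this vector is either constant or determined by an element of the finite set $\mathcal S$. The exceptional primes therefore have upper density at most $(2+\#\mathcal S)2^{-R}$, and $R$ is arbitrary. □

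*Proof of Theorem* 1. Let $\ell\nmid6m$ and put $g:=F|T(\ell^2)\in\mathcal M$. By (5), for $\ell\nmid n$ the coefficient of $g$ of index $m^{k-1}\ell n$ is $p((m^k\ell^3n+1)/24)$. So (1) holds if $g=0$.

Conversely, suppose that (1) holds and $g\ne0$. Then $g|U(m^{2k})$ is a nonzero element of $\mathcal M$ whose coefficients vanish at all indices exactly divisible by $\ell$. Since $\mathcal M$ is finite, Lemma 10 confines such $\ell$ to a set of density zero. Outside this set, (1) is equivalent to $T(\ell^2)=0$ in $\mathbb T$. By Corollary 9 the relative density is $\delta_m(-4a^{-3})=\delta_m(-a)$.

It follows that $\delta(m)$ is the mean of the values of $\delta_m$ at a residue and at a nonresidue. By (3) their product exceeds $m^{-2d}$, so $\delta(m)>m^{-d}$. There are at most $d$ factors in (3), so both values are at most $(m-1)^{-d}$, and the value at a nonresidue is strictly smaller. □

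*Proof of Theorem* 2. We may assume that $12m\mid N$. Then $\tau:=\varepsilon\left(\frac{-12m^k}\ell\right)\ell^{-2}=\pm a^{-2}$ is constant on the progression. Put $g:=F|T(\ell^2)-\tau F$. By (5), for $\left(\frac n\ell\right)=\varepsilon$ the coefficient of $g$ of index $m^{k-1}n$ is $p((m^k\ell^2n+1)/24)$. So (2) holds if $g=0$.

If (2) holds and $g\ne0$, then the coefficients of the nonzero form $g|U(m^{2k})$ vanish on all residues, or on all nonresidues, modulo $\ell$. By Lemma 10 this happens only for a set of primes of density zero. Corollary 9 gives the relative density $\delta_m(a^{-4}-4a^{-3})=\delta_m(1-4a)$. □

The last proof uses the forms $\Phi_t$ for many $t$ at once. Choi [Ch, §3] recently used the single form $\Phi_{23}$ to prove a nonvanishing theorem modulo $m$.

*Proof of Theorem* 3. The upper bound holds because $d=\dim(F|\mathbb T)\le\dim\mathcal S$. Since $d\ge1$, for the lower bound we may assume that $m$ is large.

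Let $Y=c_0m^{2/3}$. Let $\mathcal D$ be the set of square-free $t\le Y$ with $t\equiv23\pmod{24}$ and $\left(\frac{-t}m\right)=1$, and let $h$ be the sum of the class numbers of the fields $\mathbb Q(\sqrt{-t})$, $t\in\mathcal D$. Counting reduced forms gives $h\ll Y^{3/2}$. We fix the absolute constant $c_0>0$ so small that
$$36h+4<m-1.\tag{7}$$
By the Pólya–Vinogradov inequality, the sum of $\left(\frac{-t}m\right)$ over the square-free $t\le Y$ with $t\equiv23\pmod{24}$ is $O(Y^{1/2}m^{1/4}\log m)=o(Y)$. Hence $\#\mathcal D\gg m^{2/3}$, and it suffices to prove that $d\ge\#\mathcal D$.

*Step 1: passage to weight $7/2$.* Put $D:=\left(\frac{-1}m\right)(24\theta)^{(m+3)/2}$, and define
$$\Lambda:=D(\eta^{-1})-\frac{E_4}\eta=\sum_{n>0}\left(\left(\frac{-n}m\right)n^2\alpha(n)-\beta(n)\right)q^{n/24}\pmod m.$$
The polar terms have cancelled. Let $V$ be the module generated by $\Lambda$ under the formal operators (4) of weight $7/2$, for $\ell\nmid6m$. We claim that $\dim V\le d$.

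Let $P$ be a polynomial over $\mathbb F_m$ in variables $X_\ell$. Let $X_\ell$ act as $T(\ell^2)$ in weight $-1/2$ and on $\mathcal S$, and as $\ell^{-4}T(\ell^2)$ in weight $7/2$. By (4) and (5), both $U(m)$ and $D$ commute with $P$.

If $F|P=0$, then Proposition 6 applies to $\eta^{-1}|P$. Therefore
$$\Lambda|P\in M^!_{7/2}(\nu^{-1})_m=(E_4/\eta)\,\mathbb F_m[j].$$
Every nonzero element of this space has a pole, whereas $\Lambda|P$ has none. So $\Lambda|P=0$, and the claim follows.

*Step 2: a differential relation.* Suppose that $\#\mathcal D>d$. Then there are integers $c_t$, not all divisible by $m$, such that $\sum_{t\in\mathcal D}c_tb(t)=0$ for every $g=\sum b(n)q^{n/24}\in V$. Consider the combination of formal Shimura lifts
$$L(g):=\sum_{t\in\mathcal D}c_t\sum_{u,v\ge1}\left(\frac{-t}u\right)\chi(v)\,u^2b(tv^2)\,q^{uv}.$$
Formula (4) gives the usual identity $L(g|T(\ell^2))=\chi(\ell)L(g)|T_\ell$, with $T_\ell$ in weight 6.

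The coefficient of $q$ in $L(g)$ vanishes for every $g\in V$. Hence the coefficient of $q^s$ in $L(\Lambda)$ vanishes for all $s$ prime to $6m$. Multiplying $s$ by 2 or 3 multiplies this coefficient by 4 or 9, so it vanishes for all $s$ prime to $m$. In other words, $\theta L(\Lambda)=0$.

Put $\Phi:=\sum c_tt^2\Phi_t$ and $\Psi:=\sum c_t\Psi_t$. Since $\left(\frac{-t}m\right)=1$ on $\mathcal D$, Proposition 7 shows that $L(\Lambda)\equiv\theta\Phi-\Psi$. Therefore
$$\theta^2\Phi\equiv\theta\Psi\pmod m.\tag{8}$$

*Step 3: $\Phi\not\equiv0\pmod m$.* Let $\mathcal H\in\mathbb Z[X]$ be the product of the Hilbert class polynomials of the discriminants $-t$, $t\in\mathcal D$. It has degree $h$.

The prime $m$ splits in each $\mathbb Q(\sqrt{-t})$. By Deuring's theorems [L, Ch. 13, §4], the corresponding elliptic curves have ordinary reduction with the same endomorphism ring, and distinct $j$-invariants have distinct reductions. Since these rings have no units other than $\pm1$, the polynomial $X(X-1728)\mathcal H(X)$ is separable modulo $m$.

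The modular function $\Xi:=\Phi\,\mathcal H(j)^2E_4^2/\Delta$ on $\Gamma_0(6)$ is holomorphic on the upper half-plane and has integer coefficients. Choose $t$ with $m\nmid c_t$ and $Q\in\mathcal Q_t$, and put $j_Q=j(z_Q)$. Near $z_Q$ we have $Q(z)\sim i\sqrt t\,(z-z_Q)$, so
$$\Phi_t\cdot\frac{(j-j_Q)^2}{(\theta j)^2}\longrightarrow\frac{\chi(b)}t.$$
The other $\Phi_{t'}$ are regular at $z_Q$. As $(\theta j)^2E_4^2/\Delta=j^2(j-1728)$, we obtain
$$\Xi(z_Q)=\pm c_t\,t\,\mathcal H'(j_Q)^2\,j_Q^2\,(j_Q-1728).$$
This is a unit at every prime above $m$.

If $\Phi\equiv0\pmod m$, then $\Xi/m$ has integer coefficients. By the $q$-expansion principle [Ka, §1.6] it is then integral over $\mathbb Z[1/6,j]$. So $\Xi(z_Q)/m$ is integral at $m$, a contradiction.

*Step 4: filtrations.* Let $K:=\Delta^h\mathcal H(j)=1+\cdots\in M_{12h}(\mathrm{SL}_2(\mathbb Z))$. Then $K^2\Phi$ and $K^3\Psi$ are holomorphic forms on $\Gamma_0(6)$ with integer coefficients.

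By Step 3 and (7), the filtration of $K^3\Phi$ equals its weight $36h+4$. Hence the filtration also equals the weight for
$$(K^3\Phi)^m=(K^m\Phi)\cdot K^2(K^2\Phi)^{m-1},$$
and therefore for the first factor on the right. Thus $\omega(K^m\Phi)=12hm+4$, and
$$\omega\big(\theta^2(K^m\Phi)\big)=12hm+2m+6.$$
On the other hand $\theta(K^m)\equiv0$, so (8) gives $\theta^2(K^m\Phi)\equiv\theta(K^m\Psi)$. The right side has filtration at most $12hm+m+7$. This contradiction shows that $d\ge\#\mathcal D$. □

## 4. Examples

*Cases where $13\le m\le31$.* Here $\dim\mathcal S=1$, so $\mathbb T=\mathbb F_m$ and
$$\delta_m(x)=\frac1{m-\left(\frac xm\right)}\quad(x\ne0),\qquad\delta_m(0)=\frac m{m^2-1}.$$
For instance, when $m=13$, congruence (1) holds for $1/12$ of the primes which are squares modulo 13, and for $1/14$ of the others.

Averaging over $a$, we find that the primes satisfying (1), and those satisfying (2) with a given sign, have the respective densities
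$$\frac m{m^2-1}\qquad\text{and}\qquad\frac{m^2-m-1}{(m-1)(m^2-1)}.$$

Johansson [J, Table 4] counted the primes $\ell<10^6$ whose Hecke eigenvalue produces a congruence of one of these types. We compare three rows of his table with our densities multiplied by $\pi(10^6)=78498$. The two signs in (2) are combined.

| $m$ | type (1), found | type (1), predicted | type (2), found | type (2), predicted |
|---|---|---|---|---|
| 13 | 6189 | 6074 | 12132 | 12071 |
| 29 | 2680 | 2710 | 5511 | 5413 |
| 31 | 2428 | 2535 | 5006 | 5064 |
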